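\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\title[Characteristic functions and Schur maps between balls]{Characteristic functions for multicontractions and Schur maps between balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bH}{{\mathbf H}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\RR}{{\mathcal R}}
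\newcommand{\cS}{{\mathcal S}}
\newcommand{\BBB}{{\mathbb B}}
\newcommand{\CCC}{{\mathbb C}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\ph}{\varphi}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Benhida and Timotin showed that an automorphism $\alpha$ of the unit ball changes the characteristic function $\theta_T$ of a multicontraction into $\theta_T\circ\alpha^{-1}$, and that it preserves the usual classes of multicontractions as well as the multishifts. We replace $\alpha$ by an arbitrary Schur map $\ph$, that is, by any analytic map between balls which acts on multicontractions. We construct an operator valued inverse $\psi$ of $\ph$, and compute the characteristic function of $\ph(T)$ from $\theta_T\circ\psi$ and some boundary terms, for every completely noncoisometric $T$, commuting or not. We then determine the maps which preserve the classes, those for which no boundary terms are needed, and all the commuting cases in which $\ph(T)$ is a multishift.
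\end{abstract}

\maketitle

\section{Introduction}

A tuple $T=(T_1,\dots,T_n)$ of operators on a Hilbert space $\HH$ is called a \emph{multicontraction} when the row $(T_1\ \cdots\ T_n):\HH^n\to\HH$ has norm at most one. The characteristic function $\theta_T$ of Sz.-Nagy and Foias~\cite{SNF} was extended to such tuples by Popescu~\cite{P1,P2}, and was studied in the commuting case by Bhattacharyya, Eschmeier and Sarkar~\cite{BES1,BES2}.

This note has its origin in a theorem of Benhida and Timotin~\cite[Theorem 6.3]{BT1}. For a commuting multicontraction $T$ and an automorphism $\alpha$ of the unit ball $\BBB^n$, it makes three assertions: $T$ and $\alpha(T)$ belong to the same classes (pure, $C_1$, completely noncoisometric); $\theta_{\alpha(T)}$ coincides with $\theta_T\circ\alpha^{-1}$; and $\alpha$ takes multishifts to multishifts. A weaker transformation rule is found in~\cite{BES2}. Versions for noncommuting tuples were obtained later by Benhida and Timotin~\cite{BT2} and by Popescu~\cite{P6}. All these results concern automorphisms.

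There are many other maps which act on multicontractions. The analytic maps $\ph:\BBB^n\to\BBB^m$ with this property are the contractive row multipliers of the Drury--Arveson space; we call them \emph{Schur maps}. They need not be injective, proper, or continuous up to the boundary. Our purpose is to find what becomes of each of the three assertions for an arbitrary Schur map.

Section~2 collects the background material. In Section~3 we attach to $\ph$ an operator valued linear fractional function $\psi$, which takes the place of $\ph^{-1}$. The main result, Theorem~\ref{th:main}, is proved in Section~4. It gives $\theta_{\ph(T)}$, up to a constant unitary summand, as an explicit operator matrix whose first entry is $\theta_T\circ\psi$. No hypothesis is made on the Schur map, and $T$ need not commute. In Section~5 we show that the classes of commuting multicontractions are preserved exactly when $|\ph|=1$ almost everywhere for each Carleson measure on the sphere. For noncommuting tuples the answer, given in Section~6, is that $\psi$ has to be matrix valued; there we also find the maps for which the first entry of the matrix suffices. Section~7 describes all the ways in which a Schur map can produce a multishift.

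\section{Preliminaries and notations}

For a contraction $C$ we write $D_C=(\1-C^*C)^{1/2}$, and $\DD_C$ for the closure of the range of $D_C$. A multicontraction is identified with its row operator; thus it may be isometric, coisometric, or unitary, and in the last case we speak of a \emph{Cuntz tuple}. Commutativity is assumed only when stated. An operator on $\HH$ acts entrywise on $\HH^n$ under the same name, and tensor factors $\1$ are often omitted.

Put $\rho_T(X)=\sum T_jXT_j^*$, and let $A_\infty(T)$ be the strong limit of $\rho_T^k(\1)$. One says that $T$ is \emph{pure} if $A_\infty(T)=0$, of \emph{class $C_1$} if $A_\infty(T)$ is one-to-one, and \emph{completely noncoisometric} (c.n.c.) if $\1-A_\infty(T)$ is one-to-one. The kernel of $\1-A_\infty(T)$ is invariant for each $T_j^*$. A multicontraction similar to a pure one is pure.

The Fock space $\Gamma_n$ has an orthonormal basis $e_\mu$ indexed by the words in the letters $1,\dots,n$. We write $P_k$ for the projection onto the span of the words of length $k$, and $L_je_\mu=e_{j\mu}$, $R_je_\mu=e_{\mu j}$ for the creation operators. If $\mu=j_1\cdots j_k$, then $T_\mu=T_{j_1}\cdots T_{j_k}$. Every multicontraction satisfies
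\begin{equation}\label{eq:hom}
\Big\|\sum_{|\mu|=k}c_\mu T_\mu\Big\|^2\le\sum_{|\mu|=k}|c_\mu|^2 .
\end{equation}
An element $f=\sum e_\mu\otimes f_\mu$ of $\Gamma_n\otimes\EE$ has at $z\in\BBB^n$ the value $f(z)=\sum z_\mu f_\mu$. The vectors $k_z=\sum\bar z_\mu e_\mu$ span a copy of the Drury--Arveson space $\bH=\bH_n$, whose kernel is $(1-\<z,z'\>)^{-1}$. On this subspace both $L_j^*$ and $R_j^*$ restrict to $S_j^*$, where $S_j$ is multiplication by $z_j$. A \emph{multishift} is a tuple unitarily equivalent to some $S\otimes\1_\EE$.

An operator $\Theta:\Gamma_n\otimes\EE\to\Gamma_n\otimes\EE_*$ is \emph{multi-analytic} if it intertwines the operators $L_j\otimes\1$. It has an expansion $\sum R_\mu\otimes\Theta_\mu$, and for $\|X\|<1$ one defines $\Theta(X)=\sum_k\sum_{|\mu|=k}X_\mu\otimes\Theta_\mu$. It is known~\cite{P5} that $\|\Theta(X)\|\le\|\Theta\|$, that $\Theta(rR)\to\Theta$ strongly as $r\to1$, and that every series for which $\Theta(rR)$ stays bounded comes from a multi-analytic operator. The same is true with $L$ and $R$ interchanged. \emph{The value of a series at an arbitrary multicontraction $X$ will always mean the strong limit of its values at $rX$, when this limit exists.} At scalar points we have $(\Theta f)(z)=\Theta(z)f(z)$. Two multi-analytic operators, or two functions on the ball, \emph{coincide} if they differ by constant unitary factors on the two sides. A unitary multi-analytic operator is constant.

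The Poisson kernel $K_T:\HH\to\Gamma_n\otimes\DD_{T^*}$ and the characteristic function $\theta_T:\Gamma_n\otimes\DD_T\to\Gamma_n\otimes\DD_{T^*}$ are given by
\[
K_Th=\sum_\mu e_\mu\otimes D_{T^*}T_\mu^*h,\qquad
\theta_T(X)=-T+D_{T^*}\Big(\1-\sum_jX_j\otimes T_j^*\Big)^{-1}XD_T .
\]
For $z\in\BBB^n$ and $\z=(z_1\1\ \cdots\ z_n\1)$ one has
\begin{equation}\label{eq:points}
(K_Th)(z)=D_{T^*}(\1-\z T^*)^{-1}h,\qquad
\theta_T(z)D_T=D_{T^*}(\1-\z T^*)^{-1}(\z-T).
\end{equation}
If $T$ commutes, $z\mapsto\theta_T(z)$ is the function considered in~\cite{BES1,BT1}. If $T$ is moreover c.n.c., this function determines $T$, and hence the operator $\theta_T$~\cite[Theorem 3.7]{BT1}. For commuting $T$ the range of $K_T$ lies in $\bH\otimes\DD_{T^*}$, so that
\begin{equation}\label{eq:drury}
\|p(T)D_{T^*}h\|\le\|p\|_\bH\|h\|\quad\text{for every polynomial }p.
\end{equation}

We need two dilation theorems. The first comes from~\cite{P1,P2}, and is also valid for infinite tuples; the second is from~\cite{MV,Ar}.

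\begin{thma}
The minimal isometric dilation $V$ of a multicontraction $T$ is unique up to a unitary fixing $\HH$. It acts on $\hat\HH=\HH\oplus(\Gamma_n\otimes\DD_T)$ by
\[
V_j(h\oplus f)=T_jh\oplus(e_\emptyset\otimes D_T\iota_jh+L_jf),
\]
where $\iota_j:\HH\to\HH^n$ is the $j$-th inclusion. Its Wold decomposition is given by a Cuntz tuple $Z$ on a space $\RR$ and a unitary
\[
U_T=\begin{pmatrix}K_T&\theta_T\\ J&\Delta\end{pmatrix}:
\HH\oplus(\Gamma_n\otimes\DD_T)\to(\Gamma_n\otimes\DD_{T^*})\oplus\RR
\]
such that $U_TV_j=(L_j\oplus Z_j)U_T$. One has $J^*J=A_\infty(T)$. The tuple $T$ is pure iff $\RR=\{0\}$, and c.n.c. iff $\Delta$ has dense range.
\end{thma}

Since $\Delta^*\Delta=\1-\theta_T^*\theta_T$ and $Z_j\Delta=\Delta L_j$, in the c.n.c. case $\RR$, $\Delta$ and $Z$ are built from $\theta_T$ alone. Note also that $T$ is c.n.c. iff $K_T$ is one-to-one, that is, iff the range of $D_{T^*}$ is cyclic for $T$.

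\begin{thmb}
If $T$ is a commuting multicontraction, there are commuting normal operators $N_1,\dots,N_n$ on a space $\cS$, with $\sum N_jN_j^*=\1$, and an isometry $h\mapsto K_Th\oplus J'h$ of $\HH$ into $(\bH\otimes\DD_{T^*})\oplus\cS$ which intertwines $T_j^*$ with $S_j^*\oplus N_j^*$.
\end{thmb}

\begin{definition}
An analytic map $\ph:\BBB^n\to\BBB^m$ is a \emph{Schur map} if the row of multiplication operators $M_\ph:\bH^m\to\bH$ is a contraction. A \emph{free Schur map} is an $m$-tuple of series $\ph_i=\sum_\mu a_{i,\mu}x_\mu$ in $n$ noncommuting variables such that $|\ph(0)|<1$ and $\|\ph(rL)\|\le1$ for all $r<1$.
\end{definition}

An analytic map which takes strict commuting multicontractions to multicontractions must be a Schur map, as one sees by applying it to $rS$. A free Schur map restricts on $\BBB^n$ to a Schur map, and every Schur map is such a restriction~\cite{AP,DP2}. We therefore fix a free lift for each Schur map, and denote it by the same letter. For commuting $T$ the tuple $\ph(T)$ does not depend on the lift. The number $n$ is always finite, while $m=\infty$ is allowed until the end of Section~4.

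Put $\Phi=\ph(L)$; the operators $\Phi_i$ commute with the $R_j$. We call $T$ \emph{admissible} for $\ph$ if $\ph(Z)$ exists, with $Z$ as in Theorem~A.

\begin{lemma}\label{le:basic}
{\rm(i)} We have $\|\ph(rL)\|<1$ for $r<1$, and $\Phi$ is pure.

{\rm(ii)} Every c.n.c. multicontraction is admissible. If $T$ is admissible, then $\ph(V)$ and $\ph(T)$ exist, and
\begin{equation}\label{eq:intertw}
K_T\ph_i(T)^*=\Phi_i^*K_T,\qquad J\ph_i(T)^*=\ph_i(Z)^*J.
\end{equation}
\end{lemma}

\begin{proof}
(i) The Schwarz--Pick lemma, applied to the matrix coefficients of $\zeta\mapsto\ph(\zeta L)$, gives $\|\ph(rL)\|\le(r+|\ph(0)|)/(1+r|\ph(0)|)$. Let $L'$ be the compression of $L$ to the coinvariant subspace spanned by the words of length at most $k$. Since $L'$ is similar to $L'/2$, the compression $\ph(L')$ of $\Phi$ is similar to the strict multicontraction $\ph(L'/2)$. So $A_\infty(\Phi)$ vanishes on each of these subspaces.

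(ii) The contractions $\ph_i(rZ)$ satisfy $\ph_i(rZ)\Delta=\Delta\ph_i(rL)$, and so converge strongly when $\Delta$ has dense range. If $\ph(Z)$ exists, then $\ph(V)=U_T^*(\Phi\oplus\ph(Z))U_T$, and we compress to the coinvariant subspace $\HH$.
\end{proof}

\section{The inverse of a Schur map}

An isometric intertwiner of two multicontractions has a canonical lifting, which can be written down.

\begin{lemma}\label{le:lift}
Let $W',W$ be multicontractions with $m$ entries, $W'$ being pure, and let $v$ be an isometry with $vW_i'=W_iv$. Then $v_0D_{W'}=D_Wv$ defines an isometry $v_0:\DD_{W'}\to\DD_W$, and $\hat v=v\oplus(\1\otimes v_0)$ intertwines the minimal isometric dilations. The operator
\[
\Lambda_v=\begin{pmatrix}K_W&\theta_W\end{pmatrix}\hat v\,U_{W'}^*:
\Gamma_m\otimes\DD_{W'^*}\to\Gamma_m\otimes\DD_{W^*}
\]
is multi-analytic, and
\begin{equation}\label{eq:lift}
\Lambda_v(w)D_{W'^*}=D_{W^*}(\1-\w W^*)^{-1}\,v\,(\1-\w W'^*),\qquad w\in\BBB^m.
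\end{equation}
\end{lemma}

\begin{proof}
From $Wv=vW'$ we get $v^*D_W^2v=D_{W'}^2$, so $v_0$ is an isometry. The intertwining properties follow from the formulas in Theorem~A. Moreover,
\[
U_{W'}^*(e_\emptyset\otimes D_{W'^*}h)=D_{W'^*}^2h\oplus(-e_\emptyset\otimes D_{W'}W'^*h).
\]
Hence, by~\eqref{eq:points},
\[
\Lambda_v(w)D_{W'^*}h=D_{W^*}(\1-\w W^*)^{-1}\big(v(\1-W'W'^*)-(\w-W)vW'^*\big)h,
\]
and the last bracket equals $v(\1-\w W'^*)$.
\end{proof}

Let $\ph$ be a free Schur map, and set $\NN=\DD_\Phi$, $\NN_*=\DD_{\Phi^*}$. We apply the lemma with $W'=W=\Phi$ and $v=R_j$. This gives operators $Y_j$ on $\NN$ and multi-analytic operators $\psi_j$ on $\Gamma_m\otimes\NN_*$:
\begin{equation}\label{eq:psi}
Y_jD_\Phi=D_\Phi R_j,\qquad \psi_j=U_\Phi\big(R_j\oplus(\1\otimes Y_j)\big)U_\Phi^*.
\end{equation}
As $R_j^*D_\Phi^2R_k=\delta_{jk}D_\Phi^2$, the rows $Y$ and $\psi$ are isometries.

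\begin{definition}
We call $\psi$ the \emph{inverse} of $\ph$, and $\dim\NN_*$ the \emph{degree} of $\ph$. The free Schur map $\ph$ is \emph{isometric} if $\Phi$ is an isometry, that is, if $\NN=\{0\}$.
\end{definition}

The first name is explained by part (ii) of the next proposition.

\begin{proposition}\label{pr:psi}
{\rm(i)} For $w\in\BBB^m$ and $f\in\Gamma_n$,
\[
\psi_j(w)D_{\Phi^*}f=D_{\Phi^*}R_jf+
\frac{\sum_iw_i\<R_jf,\Phi_ie_\emptyset\>}{1-\<w,\ph(0)\>}\,D_{\Phi^*}e_\emptyset .
\]

{\rm(ii)} If $\ph(z)=w$, then $\bar z$ is a joint eigenvalue of the operators $\psi_j(w)^*$.

{\rm(iii)} For every multi-analytic operator $\Theta$ in $n$ variables, $\Theta(Y)$, $\Theta(\psi)$ and $\Theta(\psi(w))$ exist, and
\begin{equation}\label{eq:comp}
\Theta(Y)D_\Phi=D_\Phi\Theta,\qquad
\Theta(\psi)=U_\Phi\big(\Theta\oplus(\1\otimes\Theta(Y))\big)U_\Phi^*.
\end{equation}
The operator $\Theta\circ\psi:=\Theta(\psi)$ is multi-analytic, and its value at $w$ is $\Theta(\psi(w))$.
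\end{proposition}

\begin{proof}
(i) Since $\1=P_0+\sum R_kR_k^*$, we have $\Phi_i^*R_j=R_j\Phi_i^*+P_0\Phi_i^*R_j$. Therefore $R_j(\1-\w\Phi^*)=(\1-\w\Phi^*)R_j+P_0\w\Phi^*R_j$. Insert this in~\eqref{eq:lift}, and note that $\w\Phi^*e_\emptyset=\<w,\ph(0)\>e_\emptyset$.

(ii) We have $\psi_j^*K_\Phi=K_\Phi R_j^*$ and $K_\Phi k_z=k_w\otimes D_{\Phi^*}k_z\ne0$. Thus $D_{\Phi^*}k_z$ is the required eigenvector.

(iii) The operators $\Theta(rY)$ are uniformly bounded, and $\Theta(rY)D_\Phi=D_\Phi\Theta(rR)$. So they converge strongly, and~\eqref{eq:comp} follows from~\eqref{eq:psi}. For $r<1$ the operator $\Theta(r\psi)$ is multi-analytic, with value $\Theta(r\psi(w))$ at $w$. Evaluation at $w$ being continuous, we may let $r\to1$.
\end{proof}

The relation $\1=P_0+\sum R_jR_j^*$ also gives the identity
\begin{equation}\label{eq:defect}
D_{\Phi^*}^2=P_0+\sum_jR_jD_{\Phi^*}^2R_j^*-\Phi P_0\Phi^*.
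\end{equation}

\begin{proposition}\label{pr:finite}
Suppose that $m$ and the degree of $\ph$ are finite. Then every multicontraction is admissible. For any Cuntz tuple $Z$ the row $\ph(Z)$ is a coisometry, and it is unitary if $\ph$ is isometric.
\end{proposition}

\begin{proof}
Since $\psi_j(0)D_{\Phi^*}=D_{\Phi^*}R_j$, the space $\NN_*$ is invariant for the $R_j^*$. Let $s_k$ be the supremum of $\sum_{|\mu|=k}\|R_\mu^*f\|^2=\sum_{l\ge k}\|P_lf\|^2$ over its unit ball. Then $s_{k+l}\le s_ks_l$, and $s_k\to0$ because the dimension is finite. So $s_k$ decays exponentially. By~\eqref{eq:defect},
\[
0\le R_j^*D_{\Phi^*}^2R_j=D_{\Phi^*}^2-R_j^*\Phi P_0\Phi^*R_j,
\]
whence $R_j^*\Phi_ie_\emptyset\in\NN_*$. In view of~\eqref{eq:hom}, the series $\ph_i$ converge in norm at every multicontraction. In particular $\Phi_i\in C^*(L)$. A Cuntz tuple is the image of $L$ under a $*$-representation of $C^*(L)$ which annihilates the compact operators~\cite{Cu}. We apply this representation to $\1-\Phi\Phi^*$ and to $\Phi_i^*\Phi_l$.
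\end{proof}

\begin{remark}\label{re:examples}
An automorphism $\alpha$ of $\BBB^n$ is, up to a unitary, a fractional transform, and this provides it with a free lift. The defect formulas of~\cite[Lemma 4.1]{BT1} show that the lift is isometric and of degree one. By Proposition~\ref{pr:psi}~(ii), $\psi(w)=\alpha^{-1}(w)$.

The Whitney map $(z_1,z_1z_2,z_2^2)$ has the isometric lift $(x_1,x_2x_1,x_2^2)$, of degree two. In the basis $e_\emptyset,e_2$ its inverse is
\[
\psi_1(w)=\begin{pmatrix}w_1&w_2\\0&0\end{pmatrix},\qquad
\psi_2(w)=\begin{pmatrix}0&w_3\\1&0\end{pmatrix}.
\]
These matrices do not commute, which is why the Fock space is needed even for commuting $T$.

The operators $\psi(w)$ have appeared in other roles. In one variable they are the rank one perturbations of the model operator which go back to Clark~\cite{Cl}. For their free analogues, and the underlying de Branges--Rovnyak realization, see~\cite{JM,BBF}.
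\end{remark}

\section{The transformation formula}

The following lemma is a version of the classical correspondence between invariant subspaces and factorizations of the characteristic function \cite[Chapter VII]{SNF}, \cite{P4}. We prove it in the form that we need.

\begin{lemma}\label{le:quotient}
In the setting of Lemma~\ref{le:lift}, let $W''$ be the compression of $W$ to $\HH''=\ker v^*$, and put $\GG=\ker v_0^*$. Then $\begin{pmatrix}\Lambda_v&\theta_W|\Gamma_m\otimes\GG\end{pmatrix}$ coincides with $\theta_{W''}\oplus\1_{\Gamma_m\otimes\FF}$ for some Hilbert space $\FF$.
\end{lemma}

\begin{proof}
Let $\hat W$, acting on $\hat\HH_W$, be the minimal isometric dilation of $W$. Define $\sigma:\Gamma_m\otimes(\DD_{W'^*}\oplus\GG)\to\hat\HH_W$ to be $\hat vU_{W'}^*$ on the first summand and the inclusion on the second. This is an isometry onto $\hat\HH_W\ominus\HH''$. The operator $\sigma_*=\begin{pmatrix}K_W&\theta_W\end{pmatrix}^*$ is an isometry onto the shift part of the Wold decomposition of $\hat W$. Both intertwine $L$ with $\hat W$, and the operator in the statement is $\sigma_*^*\sigma$.

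The subspace $\HH''$ is coinvariant for $\hat W$. Hence $\bigvee_\mu\hat W_\mu\HH''$ is reducing, and carries the minimal isometric dilation of $W''$. Its orthogonal complement is a reducing subspace contained in the range of $\sigma$, and so can be identified with some $\Gamma_m\otimes\FF$. Thus
\[
\hat\HH_W=\HH''\oplus(\Gamma_m\otimes\DD_{W''})\oplus(\Gamma_m\otimes\FF).
\]
Let $\sigma'$ be the inclusion of the last two summands, and $\sigma_*'=\begin{pmatrix}K_{W''}&\theta_{W''}\end{pmatrix}^*\oplus\1$. These are intertwining isometries with the same ranges as $\sigma$ and $\sigma_*$, and $\sigma_*'^*\sigma'=\theta_{W''}\oplus\1$. The operators $\sigma'^*\sigma$ and $\sigma_*'^*\sigma_*$ are unitary and multi-analytic, hence constant, and they implement the coincidence.
\end{proof}

From now on we write simply $\theta\oplus\1$ for such a sum; the second summand may be absent.

\begin{theorem}\label{th:main}
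Let $\ph$ be any free Schur map, with $\psi$ and $Y$ as in~\eqref{eq:psi}. Let $T$ be an admissible multicontraction, with $Z$ and $\Delta$ as in Theorem~A, and put $Q=\theta_T(Y)$.

{\rm(i)} The formula $\tau D_QD_\Phi=D_{\ph(Z)}\Delta$ defines an isometry $\tau:\DD_Q\to\DD_{\ph(Z)}$, which is unitary if $T$ is c.n.c.

{\rm(ii)} If $T$ is c.n.c., then $\theta_{\ph(T)}\oplus\1$ coincides with
\begin{equation}\label{eq:main}
\begin{pmatrix}
\theta_T\circ\psi&\theta_\Phi D_{Q^*}\\[2pt]
\Lambda&-\theta_{\ph(Z)}\tau Q^*
\end{pmatrix}.
\end{equation}
The values of this matrix act from $(\NN_*\otimes\DD_T)\oplus\DD_{Q^*}$ to $(\NN_*\otimes\DD_{T^*})\oplus\DD_{\ph(Z)}$. The entry $\Lambda=K_{\ph(Z)}\Delta K_\Phi^*+\theta_{\ph(Z)}\tau D_Q\theta_\Phi^*$ is multi-analytic, and
\[
\Lambda(w)D_{\Phi^*}=D_{\ph(Z)^*}\big(\1-\w\ph(Z)^*\big)^{-1}\Delta\,(\1-\w\Phi^*).
\]

{\rm(iii)} For any admissible $T$ the same holds after adding to~\eqref{eq:main} a third column, with entries $0$ and $\theta_{\ph(Z)}|\Gamma_m\otimes\ker\tau^*$.
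\end{theorem}

Observe that $\psi$, $Y$ and $\theta_\Phi$ depend only on $\ph$. For c.n.c. $T$, the whole matrix is computed from $\ph$ and $\theta_T$.

\begin{proof}
We use Lemmas~\ref{le:lift} and~\ref{le:quotient} with
\[
W'=\Phi\otimes\1_{\DD_T},\qquad W=(\Phi\otimes\1_{\DD_{T^*}})\oplus\ph(Z),\qquad
v=\begin{pmatrix}\theta_T\\ \Delta\end{pmatrix}.
\]
By Lemma~\ref{le:basic}, $W'$ is pure. By Theorem~A, $v$ is an isometry intertwining $L$ with $L\oplus Z$, and hence $W'$ with $W$. Since $\ker v^*=U_T\HH$, the tuple $W''$ is unitarily equivalent to $\ph(T)$.

The isometry $v_0$ maps $\NN\otimes\DD_T$ into $(\NN\otimes\DD_{T^*})\oplus\DD_{\ph(Z)}$, and
\[
v_0D_\Phi=\begin{pmatrix}D_\Phi\theta_T\\ D_{\ph(Z)}\Delta\end{pmatrix}.
\]
By the first formula in~\eqref{eq:comp}, the first component of $v_0$ is $Q$. The second must then have the form $\tau D_Q$, with $\tau$ an isometry on $\DD_Q$. If $\Delta$ has dense range, so has $\tau$. This proves (i).

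The Julia operator
\[
\begin{pmatrix}Q&D_{Q^*}\\ D_Q&-Q^*\end{pmatrix}:
(\NN\otimes\DD_T)\oplus\DD_{Q^*}\to(\NN\otimes\DD_{T^*})\oplus\DD_Q
\]
is unitary. Consequently $x\oplus y\mapsto D_{Q^*}x\oplus(y-\tau Q^*x)$ is a unitary from $\DD_{Q^*}\oplus\ker\tau^*$ onto $\GG=\ker v_0^*$. As $\theta_W=\theta_\Phi\oplus\theta_{\ph(Z)}$, this unitary turns $\theta_W|\Gamma_m\otimes\GG$ into the second and third columns of the statement. The third one is absent when $\tau$ is unitary.

It remains to identify $\Lambda_v$. Its first component is
\[
\begin{pmatrix}K_\Phi&\theta_\Phi\end{pmatrix}\big(\theta_T\oplus(\1\otimes Q)\big)U_\Phi^*,
\]
which equals $\theta_T\circ\psi$ by the second formula in~\eqref{eq:comp}. Its second component is $\Lambda$, and the value $\Lambda(w)$ is read off from~\eqref{eq:lift}.
\end{proof}

\begin{corollary}\label{co:plain}
{\rm(i)} If $T$ is pure, then $\theta_{\ph(T)}\oplus\1$ coincides with $\begin{pmatrix}\theta_T\circ\psi&\theta_\Phi D_{Q^*}\end{pmatrix}$.

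{\rm(ii)} Suppose $\ph$ is isometric. Then
\begin{equation}\label{eq:plain}
\theta_{\ph(T)}\oplus\1\quad\text{coincides with}\quad\theta_T\circ\psi
\end{equation}
for every pure $T$. If moreover $m$ and the degree of $\ph$ are finite, \eqref{eq:plain} holds for every multicontraction.
\end{corollary}

\begin{proof}
If $T$ is pure, then $\RR=\{0\}$. If $\ph$ is isometric, then $\DD_{Q^*}=\{0\}$. In the last case $\ph(Z)$ is unitary by Proposition~\ref{pr:finite}, so both its defect spaces vanish.
\end{proof}

When $\ph$ is an automorphism the summand $\1$ cannot occur, since no value $\theta_T(z)$ preserves the norm of a nonzero vector. We thus recover the formula of~\cite{BT1}, without commutativity. For $n=m=1$ and $\ph$ inner, \eqref{eq:plain} reflects the familiar decomposition $H^2=\bigoplus_k\ph^k(H^2\ominus\ph H^2)$.

In the commuting theory a Schur map is called \emph{inner} if $M_\ph$ is a partial isometry. A unitary change of coordinates makes some of its components linearly independent and the others zero; we discard the latter.

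\begin{corollary}
Let $\ph$ be an inner Schur map with linearly independent components. There is an analytic function $\psi$ on $\BBB^m$, whose values are multicontractions on $\ker M_\ph^*$, such that $\theta_T(\psi(w))$ coincides with $\begin{pmatrix}\theta_{\ph(T)}(w)&0\end{pmatrix}\oplus\1$ for every pure commuting $T$.
\end{corollary}

\begin{proof}
The subspace $\Gamma_n\ominus\ker M_\ph^*$ is invariant for $R$. By the Beurling theorem of~\cite{P2,DP1}, it is the range of a row isometry $\tilde\ph(L)$, possibly with infinitely many entries. Testing the projection onto it on the vectors $k_z$ gives $\<\tilde\ph(z),\tilde\ph(z')\>=\<\ph(z),\ph(z')\>$. So $\tilde\ph$ is an isometric free Schur map, and after a unitary change of coordinates $\tilde\ph(z)=(\ph(z),0)$. For commuting $T$ we then have $\tilde\ph(T)=(\ph(T),0)$ and $\theta_{\tilde\ph(T)}(w,0)=\begin{pmatrix}\theta_{\ph(T)}(w)&0\end{pmatrix}$. Apply~\eqref{eq:plain} to $\tilde\ph$ at the points $(w,0)$.
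\end{proof}

\section{Classes of multicontractions}

In the rest of the paper $m$ is finite. One half of the invariance of the classes holds for all Schur maps.

\begin{proposition}\label{pr:ainfty}
If $T$ is admissible, then
\[
A_\infty(\ph(T))=J^*A_\infty(\ph(Z))J\le A_\infty(T).
\]
In particular, $\ph(T)$ is pure if $T$ is pure, and c.n.c. if $T$ is c.n.c.
\end{proposition}

\begin{proof}
Since $K_T^*K_T+J^*J=\1$, the relations~\eqref{eq:intertw} give
\begin{equation}\label{eq:rho}
\rho_{\ph(T)}^k(\1)=K_T^*\rho_\Phi^k(\1)K_T+J^*\rho_{\ph(Z)}^k(\1)J,
\end{equation}
and $\Phi$ is pure.
\end{proof}

To test the other half we need a supply of examples. Call $x$ a \emph{bounded vector} for a multicontraction $B$ if $e_\mu\mapsto B_\mu x$ extends to a bounded operator on $\Gamma_n$.

\begin{lemma}\label{le:test}
Let $B$ be a coisometric multicontraction on a separable space, whose bounded vectors are dense. Then $B$ is similar to a c.n.c. multicontraction $T$ of class $C_1$. Consequently $\ph(B)$ exists, and if it is pure, so is $\ph(T)$.
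\end{lemma}

\begin{proof}
A total sequence of bounded vectors, suitably scaled, gives a bounded operator $X$ on $\Gamma_n\otimes\ell^2$, with dense range in the space of $B$, such that $XL_j=B_jX$. The space of all vectors $y=X^*h\oplus h$ is closed and coinvariant for $L\oplus B$. The compression $T$ to this space is similar to $B$. For $y\neq0$ the number $\<A_\infty(T)y,y\>=\|h\|^2$ lies strictly between $0$ and $\|y\|^2$, since $X^*$ is one-to-one.
\end{proof}

A positive measure $\lambda$ on $\partial\BBB^n$ is a \emph{Carleson measure} if $\int|p|^2\,d\lambda\le C\|p\|_\bH^2$ for all polynomials $p$. For $f\in\bH$ the functions $f(r\zeta)$ then converge in $L^2(\lambda)$ as $r\to1$, and this defines $f$ almost everywhere with respect to $\lambda$.

\begin{definition}
A Schur map $\ph$ is \emph{spherical} if $|\ph|=1$ almost everywhere with respect to every Carleson measure on $\partial\BBB^n$.
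\end{definition}

All proper Schur maps are spherical. For $n=1$ the condition means that $|\ph|=1$ almost everywhere on the circle. The first part of the next proof is related to the results on absolute continuity in~\cite{CD}.

\begin{theorem}\label{th:classes}
Let $\ph:\BBB^n\to\BBB^m$ be a Schur map.

{\rm(i)} If $\ph$ is spherical, then $A_\infty(\ph(T))=A_\infty(T)$ for every commuting c.n.c. multicontraction $T$.

{\rm(ii)} Otherwise, there is a commuting c.n.c. multicontraction $T$ of class $C_1$, on a nonzero space, such that $\ph(T)$ is pure.
\end{theorem}

\begin{proof}
(i) Use Theorem~B to view $\HH$ as a coinvariant subspace for $S\oplus N$, and write
\[
S\oplus N=\begin{pmatrix}T&0\\ C&M\end{pmatrix}
\]
with respect to $\HH\oplus\HH^\perp$. Then $CC^*\le D_{M^*}^2$, so the range of $C$ lies in that of $D_{M^*}$. By~\eqref{eq:drury}, the map $p\mapsto p(M)C_jh$ is bounded for the norm of $\bH$. The component of $C_jh$ in $\cS$ is $x=N_jJ'h-J'T_jh$, and $\|p(N)x\|\le\|p(M)C_jh\|$. Thus the scalar spectral measure of $N$ at each such $x$ is a Carleson measure.

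Let $\cS_1$ be the reducing subspace for $N$ generated by these vectors, and $P$ the projection onto $\cS\ominus\cS_1$. The operator $PJ'$ intertwines $T_j$ with $N_j$, and $T_j^*$ with $N_j^*$. Hence $PJ'T_\mu D_{T^*}^2=N_\mu(\1-NN^*)PJ'=0$ for all $\mu$. Since $T$ is c.n.c., $PJ'=0$, and we may assume $\cS=\cS_1$.

On the reducing subspace generated by one of the vectors $x$, the tuple $\ph(rN)$ is multiplication by $\ph(r\zeta)$ in $L^2$ of a Carleson measure. It follows that $\ph(N)$ exists and is coisometric. Since $\ph(S)$ is pure, the argument of Proposition~\ref{pr:ainfty} gives $A_\infty(\ph(T))=J'^*J'=A_\infty(T)$.

(ii) By restriction we obtain a Carleson measure $\lambda\ne0$ with $|\ph|<1$ almost everywhere. Let $B$ be multiplication by the coordinates on $L^2(\lambda)$. It is coisometric, every bounded function is a bounded vector, and $\ph(B)$ is pure. Lemma~\ref{le:test} provides $T$, which commutes because it is similar to $B$.
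\end{proof}

\section{Maps of finite degree}

We now allow $T$ to be noncommuting, and assume $n\ge2$ throughout the section. For a free Schur map $\ph$, let $\ph^{(k)}$ be its homogeneous part of degree $k$, and put
\[
c_k=\sum_i\sum_{|\mu|=k}|a_{i,\mu}|^2,\qquad \kappa=\sum_{k\ge0}n^{-k}c_k .
\]
Then $\sum c_k=\sum_i\|\Phi_ie_\emptyset\|^2\le m$, and $\|\ph^{(k)}(X)\|^2\le c_k$ for every multicontraction $X$. The trace computation that follows is the one underlying the noncommutative curvature of~\cite{Kr,P3}.

\begin{lemma}\label{le:kappa}
We have $\kappa\le1$. If $\kappa=1$, then the degree $d$ of $\ph$ is finite. Whenever $d$ is finite, $d(n-1)\le m-1$, with equality if $\ph$ is isometric.
\end{lemma}

\begin{proof}
Let $t_k=\tr(P_kD_{\Phi^*}^2P_k)$. By~\eqref{eq:defect}, $t_0=1-c_0$ and $t_k=nt_{k-1}-c_k$. So $0\le t_k=n^k(1-\sum_{l\le k}n^{-l}c_l)$, and $\kappa\le1$. If $\kappa=1$, then $t_k=\sum_{l>k}n^{k-l}c_l$ is summable, and $D_{\Phi^*}^2$ is compact.

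Suppose now only that $D_{\Phi^*}^2$ is compact, and let $q$ be the number of its eigenvalues exceeding some $\varepsilon\in(0,1)$. The operator $P_0+\sum R_jD_{\Phi^*}^2R_j^*$ has $1+nq$ such eigenvalues, and differs from $D_{\Phi^*}^2$ by an operator of rank at most $m$. Hence $q(n-1)\le m-1$, and we let $\varepsilon\to0$. If $\ph$ is isometric, then $D_{\Phi^*}^2$ and $\Phi P_0\Phi^*$ are projections of ranks $d$ and $m$, and we take traces in~\eqref{eq:defect}.
\end{proof}

The next lemma uses a standard device from the theory of polynomial identities, namely division algebras of prime degree. It rests on a theorem of Amitsur, in the following form (see~\cite{Fo}): the algebra generated by $n$ generic $p\times p$ matrices and the traces of their products has no zero divisors.

\begin{lemma}\label{le:generic}
Suppose the series $\ph_i$ do not all commute, and let $p$ be a sufficiently large prime. Among the coisometric $n$-tuples of $p\times p$ matrices there is a dense set of tuples $B$ such that $\ph_1(\zeta B),\dots,\ph_m(\zeta B)$ generate the unital algebra $M_p(\CCC)$ for almost every $\zeta$ on the unit circle.
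\end{lemma}

\begin{proof}
Let $\cA$ consist of the formal series whose homogeneous terms belong to the algebra in Amitsur's theorem. Looking at the terms of lowest degree, we see that $\cA$ has no zero divisors. It is contained in $M_p(F_1)$, where $F_1$ is the field of fractions of the formal series in the entries of the generic matrices. Let $F\subset F_1$ be the field of fractions of the scalar elements of $\cA$. Choose $p^2$ products of the generic matrices which form a basis of $M_p(F_1)$. The trace form is nondegenerate and takes values in $F$ on $\cA$, so the coordinates of any element of $\cA$ in this basis lie in $F$. Thus $F\cA$ is a division algebra of dimension $p^2$ over $F$.

A nonzero free polynomial is not an identity of $M_p(\CCC)$ when $p$ is large. For such $p$, the values of the $\ph_i$ at the generic matrices generate over $F$ a noncommutative division subalgebra of $F\cA$. Its dimension divides $p^2$, and is divisible by its dimension over its center, which is a square greater than one. So this subalgebra is $F\cA$. Therefore some $p^2$ products of the $\ph_i$, viewed as vectors with $p^2$ entries, have a determinant $\delta$ which is not identically zero.

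The function $\delta$ is bounded and analytic on the open unit ball of the $p\times np$ matrices. The coisometries form the Shilov boundary of this ball, and a connected real analytic manifold. Hence a nonzero homogeneous term of $\delta$ is different from zero on a dense set of coisometries $B$. For these, $\zeta\mapsto\delta(\zeta B)$ is a nonzero function in $H^\infty$, and its boundary values are nonzero almost everywhere.
\end{proof}

\begin{theorem}\label{th:free}
Let $\ph$ be a free Schur map, with $n\ge2$ and $m<\infty$.

{\rm(i)} If $\ph$ has finite degree, then $A_\infty(\ph(T))=A_\infty(T)$ for every multicontraction~$T$.

{\rm(ii)} Otherwise, there is a c.n.c. multicontraction $T$ of class $C_1$, on a nonzero space, such that $\ph(T)$ is pure.
\end{theorem}

\begin{proof}
Part (i) follows from Propositions~\ref{pr:finite} and~\ref{pr:ainfty}. For (ii), we have to find a tuple $B$ as in Lemma~\ref{le:test} with $\ph(B)$ pure.

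Let $I$ be either $\mathbb N$ or $\mathbb Z/p\mathbb Z$, and let $y=(y_l)_{l\in I}$ be independent random letters, uniformly distributed in $\{1,\dots,n\}$. Define a coisometric tuple $B^y$ on $\ell^2(I)$, with basis $\epsilon_l$, by letting $(B^y_j)^*\epsilon_l$ be $\epsilon_{l+1}$ if $y_{l+1}=j$, and $0$ otherwise. For $f=\sum_{|\mu|=k}f_\mu x_\mu$ we have $f(B^y)^*\epsilon_l=\bar f_{y_{l+1}\cdots y_{l+k}}\epsilon_{l+k}$. Hence
\begin{equation}\label{eq:mean}
\mathbb E\,\|f(B^y)^*\epsilon_l\|^2=n^{-k}\sum_{|\mu|=k}|f_\mu|^2\qquad\text{if }k\le|I|.
\end{equation}

Suppose first that the series $\ph_i$ commute, and take $I=\mathbb N$. Each $\epsilon_l$ is a bounded vector, since only finitely many of the $B^y_\mu\epsilon_l$ are nonzero. By Lemma~\ref{le:basic}, $W=\ph(n^{-1/2}L)$ is a strict commuting multicontraction. Terms of different degrees contribute orthogonal vectors, so~\eqref{eq:mean} gives
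\[
\mathbb E\,\<\rho^k_{\ph(B^y)}(\1)\epsilon_l,\epsilon_l\>=\sum_{|\nu|=k}\|W_\nu e_\emptyset\|^2 .
\]
Group together the words $\nu$ which are permutations of one another. There are at most $(k+1)^m$ groups. Each contributes at most $\|W\|^{2k}$, because $W_\nu$ is constant on a group and $\sum W_\nu W_\nu^*\le\|W\|^{2k}$. So the expectation tends to $0$ for each $l$, and $\ph(B^y)$ is almost surely pure.

Suppose next that the series do not commute. For a coisometric tuple $B$ of $p\times p$ matrices, put
\[
\kappa(B)=\frac1p\int_{|\zeta|=1}\tr\big(\ph(\zeta B)\ph(\zeta B)^*\big)\frac{|d\zeta|}{2\pi}
=\sum_k\frac1p\tr\big(\ph^{(k)}(B)\ph^{(k)}(B)^*\big).
\]
The $k$-th term is at most $c_k$, so $\kappa(B)$ is continuous in $B$. Taking $I=\mathbb Z/p\mathbb Z$ in~\eqref{eq:mean}, we get $\mathbb E\,\kappa(B^y)\le\kappa+\sum_{k>p}c_k$. By Lemma~\ref{le:kappa} we have $\kappa<1$, so this bound is less than one for large primes $p$. There is then a tuple $B^0$ with $\kappa(B^0)<1$ which satisfies the conclusion of Lemma~\ref{le:generic}. For $\zeta$ in a set $E$ of positive measure, $\ph(\zeta B^0)$ is not coisometric and has no nontrivial invariant subspace.

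Such a multicontraction $X$ on $\CCC^p$ is pure. Indeed, $A=A_\infty(X)$ satisfies $A=\rho_X^k(A)\le\|A\|\rho_X^k(\1)$, and so $A\le\|A\|A$. If $A\ne0$, then $\|A\|=1$, and the coinvariant subspace $\ker(\1-A)$ is nonzero. It is then all of $\CCC^p$, which makes $X$ coisometric.

Finally, let $B$ be multiplication by $\zeta B^0$ on $L^2(E)\otimes\CCC^p$. It is coisometric, and $\ph(B)$ is pure. Bounded functions are bounded vectors, by~\eqref{eq:hom} and Parseval's identity.
\end{proof}

We can now say when the three additional entries in~\eqref{eq:main} may be left out.

\begin{corollary}\label{co:sharp}
The rule~\eqref{eq:plain} holds for all pure $T$ iff $\ph$ is isometric. It holds for all c.n.c. $T$ iff $\ph$ is isometric and of finite degree; the degree is then $(m-1)/(n-1)$.
\end{corollary}

\begin{proof}
Sufficiency is Corollary~\ref{co:plain}, and the degree is given by Lemma~\ref{le:kappa}. If~\eqref{eq:plain} holds for $T=L$, then $\DD_\Phi=\{0\}$, since $\DD_L=\{0\}$. Suppose that $\ph$ is isometric of infinite degree, and take $T$ from Theorem~\ref{th:free}~(ii). By Theorem~A, $\theta_{\ph(T)}$ is an isometry, while $\theta_T$ is not. But $\theta_T\circ\psi=U_\Phi\theta_TU_\Phi^*$ by~\eqref{eq:comp}, so~\eqref{eq:plain} fails.
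\end{proof}

For $m=n$, finite degree forces $d=1$. Then $\psi$ is scalar and $\psi(\ph(z))=z$, so $\ph$ is an automorphism of $\BBB^n$. The finiteness of $m$ was used in an essential way in this section, and we have no analogue of Theorem~\ref{th:free} for $m=\infty$.

\section{Multishifts}

The last assertion of the theorem of Benhida and Timotin has a converse, in which $T$ is not assumed to be a multishift.

\begin{theorem}\label{th:shift}
Let $\ph:\BBB^n\to\BBB^m$ be a Schur map, and $T$ a commuting c.n.c. multicontraction on a nonzero space. Then $\ph(T)$ is a multishift iff $m\le n$ and there is an automorphism $\alpha$ of $\BBB^n$ with the following two properties.

{\rm(a)} $\alpha(T)$ consists of a multishift with $m$ entries, followed by $n-m$ zeros.

{\rm(b)} If $m\ge2$, then $\ph=(\alpha_1,\dots,\alpha_m)$. If $m=1$, then $\ph=u\circ\alpha_1$ for a nonconstant inner function $u$ on the disc.
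\end{theorem}

\begin{proof}
We may freely compose with automorphisms $\alpha$ of $\BBB^n$ and $\beta$ of $\BBB^m$. Indeed, $\beta\circ\ph\circ\alpha^{-1}$ is a Schur map, $\alpha(T)$ is c.n.c., and $(\beta\circ\ph\circ\alpha^{-1})(\alpha(T))=\beta(\ph(T))$, because $K_T^*$ has dense range and intertwines $M_{\beta\circ\ph}$ with both sides. In particular, the conditions are sufficient.

Conversely, let $\ph(T)$ be multiplication by $w_1,\dots,w_m$ on $\bH_m\otimes\EE$. Any $\beta$ preserves multishifts~\cite[Theorem 6.3]{BT1}, and extends to an automorphism of each larger ball which commutes with the projection onto $\BBB^m$~\cite[Section 2.2]{Ru}. Since $\ph$ is not constant, we may therefore assume $\ph(0)=0$ and $\ph'(0)\ne0$. Put
\[
\ell_j(w)=\sum_i\bar a_{i,j}w_i,\qquad \ell_{jk}(w)=\sum_i\bar a_{i,jk}w_i .
\]
After a unitary change of variables in $\CCC^n$, the forms $\ell_1,\dots,\ell_s$ are linearly independent and the other $\ell_j$ are zero, with $s\ge1$.

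Fix a nonzero vector $\xi=D_{T^*}h$, with $h\in\DD_{T^*}$, and define $Xf=K_T^*(f\otimes h)$ for $f\in\Gamma_n$. Then $Xe_\mu=T_\mu\xi$ and $X\Phi_i=w_iX$. By~\eqref{eq:rho} with $k=1$, the operator $K_T^*D_{\Phi^*}^2K_T$ is dominated by $D_{\ph(T)^*}^2$, which is the projection onto the constants $\EE$. So $X\NN_*\subset\EE$. Apply $X$ to the identity $f=D_{\Phi^*}^2f+\sum\Phi_i\Phi_i^*f$ for $f=e_\emptyset$, $e_j$ and $e_{jk}$. We find that $\xi\in\EE$ and
\[
T_j\xi=\xi_j+\ell_j\xi,\qquad
T_jT_k\xi=\xi_{jk}+\ell_j(\xi_k+\ell_k\xi)+\ell_{jk}\xi,
\]
with $\xi_j,\xi_{jk}\in\EE$. Let $\xi_j'$ be the component of $\xi_j$ orthogonal to $\xi$. The linear terms in $T_jT_k\xi=T_kT_j\xi$ give
\[
\ell_j\xi_k'=\ell_k\xi_j'.
\]
It follows that $\xi_k'=0$ for $k\ge2$, and also for $k=1$ if $s\ge2$. For these $k$, every nonzero vector in the range of $D_{T^*}$ is an eigenvector of $T_k-\ell_k(\ph(T))$. This operator is therefore a scalar $b_k$ on that range. It commutes with $T$, and the range is cyclic, so
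\begin{equation}\label{eq:affine}
T_k=b_k+\ell_k(\ph(T)).
\end{equation}

Suppose $s\ge2$. By~\eqref{eq:affine}, $T$ is multiplication by the nonconstant affine map $\gamma=b+\ell$. Applying adjoints to kernel functions shows that $\gamma(\BBB^m)\subset\BBB^n$ and $\ph(\gamma(w))=w$; thus $m\le n$. Choose an automorphism $\alpha$ with $\alpha(b)=0$. By the Schwarz lemma, the derivatives at $0$ of $\ph\circ\alpha^{-1}$ and $\alpha\circ\gamma$ are contractions, and their product is the identity. After correcting $\alpha$ by a unitary, the linear part of $\ph_i\circ\alpha^{-1}$ is thus $z_i$. This function has norm at most one in $\bH$, so it equals $z_i$. Then $\alpha(\gamma(w))=(w,g(w))$ with $|g(w)|^2\le1-|w|^2$, whence $g=0$. This gives (a) and (b).

Suppose $s=1$. Then $T=(T_1,b_2,\dots,b_n)$, and the point $(0,b_2,\dots,b_n)$ lies in $\BBB^n$, since $T$ is not coisometric. The involutive automorphism $\alpha$ exchanging this point with $0$ satisfies $\alpha(T)=(T',0,\dots,0)$. So $\ph(T)=u(T')$, where $u(\zeta)=\ph(\alpha^{-1}(\zeta,0))$. Von Neumann's inequality for the column $(u_i)$ gives
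\[
m\|\xi\|^2=\sum_i\|u_i(T')\xi\|^2\le\|\xi\|^2,
\]
so $m=1$. A Moebius transform of $u$ has the form $\zeta g(\zeta)$, with $\|g\|_\infty\le1$, and $g(T')T'$ is an isometry. Hence $T'$ is an isometry. Being c.n.c., it is a shift, and then $u$ must be inner. Finally, $\ph\circ\alpha^{-1}$ has norm at most one in $\bH$, and its projection $u(z_1)$ onto the functions of $z_1$ has norm one. Therefore $\ph=u\circ\alpha_1$.
\end{proof}

For comparison with~\cite[Theorem 6.3]{BT1}, we put together what Proposition~\ref{pr:ainfty} and Theorems~\ref{th:main}, \ref{th:classes} and~\ref{th:shift} say about commuting tuples.

\begin{theorem}
Let $\ph:\BBB^n\to\BBB^m$ be any Schur map, and let $T$ range over the commuting c.n.c. multicontractions.

{\rm(i)} $\ph(T)$ is c.n.c., and it is pure if $T$ is pure. The tuples $T$ and $\ph(T)$ belong to the same classes for all $T$ iff $\ph$ is spherical, and in that case $A_\infty(\ph(T))=A_\infty(T)$.

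{\rm(ii)} $\theta_{\ph(T)}\oplus\1$ coincides with the matrix~\eqref{eq:main}, formed with any free lift of $\ph$.

{\rm(iii)} For $n\ge2$, $\ph(S)$ is a multishift iff $m=n$ and $\ph$ is an automorphism.
\end{theorem}

\medskip
\noindent\textbf{Correction.} In Theorem~\ref{th:main}~(ii), the target space of the matrix should read $(\NN_*\otimes\DD_{T^*})\oplus\DD_{\ph(Z)^*}$. This is the space $\DD_{W^*}$ used in the proof.

\end{document}
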